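\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\title{Stable Grothendieck Rings of Wreath Product Categories in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\aug}{\mathfrak{a}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dist}{Dist}
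\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
Let $\C$ be a tensor category over an algebraically closed field of characteristic $p>0$. The Grothendieck rings of the wreath product categories $\W_n(\C)$ have a limit when $n$ tends to infinity and converges to a $p$-adic integer $t$. We show that the limiting ring does not depend on $t$, and we determine it over $\Z$. We give a generating function for its basis of simple objects, which does depend on $t$. This extends Ryba's theorems from characteristic zero. The basis elements of degree at most $r$ describe the simple objects of $\W_n(\C)$ for all $n\geq 2r-1$, and their period in $t$ is the least power of $p$ exceeding $r$. Both bounds are optimal. For partitions with fewer than $p$ columns, we prove that the period drops to $p$, however many boxes there are.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
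\noindent
Let $\C$ be a tensor category over an algebraically closed field $k$, such as the finite-dimensional modules over a Hopf algebra, and let $\W_n(\C)$ be its wreath product with $S_n$. In characteristic zero, Ryba showed that the Grothendieck rings $\G(\W_n(\C))$ have a limit. He identified it rationally with a tensor product of enveloping algebras, and found a generating function for its basis of simple objects \cite[Theorems 8.8 and 9.10]{Ryb17}. He later described the integral form using big Witt vectors \cite{Ryb18}. This paper removes the hypothesis on the characteristic.

In characteristic $p$, multiplicities in tensor products need not converge as $n\to\infty$. For symmetric groups, Harman \cite{Har15} proved that the categories of modules with composition factors $D^{(n-|\lambda|,\lambda)}$, $|\lambda|\leq r$, are periodic for $n>2r$, with period a power of $p$ governed by $r$. He deduced that modular Kronecker coefficients are eventually periodic. Related equivalences for Schur algebras are due to Henke and Koenig \cite{HK02}, and explicit functors realising these equivalences are constructed in \cite{HKP25}. One therefore expects a limiting ring for each $t\in\Z_p$.

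The first main result, Theorem \ref{structure}, describes a single ring $\G_\infty(\C)$ which turns out to be the limit for every $t$. Rationally,
\[
\Q\otimes\G_\infty(\C)\cong\bigotimes_{p\nmid l}U(\Q\otimes\G(\C)).
\]
Over $\Z$ it is the algebra of distributions on the unit group of $\mathbb{W}\otimes\G(\C)$, where $\mathbb{W}$ denotes Witt vectors indexed by the integers prime to $p$. It already factors as a tensor product over $\Z_{(p)}$.

The second main result, Theorem \ref{main}, gives a basis $X_{\vec\lambda}(t)$ of this ring for each $t$, together with its generating function. The element $X_{\vec\lambda}(n)$ specialises to the class of the corresponding simple object of $\W_n(\C)$ as soon as
\[
n\geq|\vec\lambda|+|\vec\lambda(\one)|-1,
\]
and $X_{\vec\lambda}(t)$ depends only on $t$ modulo the least power of $p$ exceeding $|\vec\lambda(\one)|$. In characteristic zero the specialisation is correct whenever the simple object exists. We show that this is false in every odd characteristic, already one step below the stated bound.

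The third main result, Theorem \ref{columns}, says that the period divides $p$ whenever $\vec\lambda(\one)$ has fewer than $p$ columns. The periodicity theorems above give this for fewer than $p$ \emph{boxes}, whereas a $p$-regular partition with fewer than $p$ columns can have $p(p-1)^2/2$ boxes. To our knowledge this result is new even for symmetric groups. We do not know whether it extends to higher powers of $p$; see Remark \ref{open}.

Section 2 fixes notation, and Section 3 computes tensor products in $\W_n(\C)$. Section 4 constructs $\G_\infty(\C)$ and finds its structure. Section 5 treats symmetric groups, and Section 6 deduces the generating function. Section 7 shows that the bounds are optimal. Section 8 concerns partitions with few columns.

\section{Preliminaries}
\noindent
The field $k$ is algebraically closed of characteristic $p>0$. The category $\C$ may be any ring category over $k$ in the sense of \cite[Definition 4.2.3]{EGNO} whose unit object $\one$ is simple. We write $I$ for the set of isomorphism classes of simple objects, and $R=\G(\C)$ for the Grothendieck ring, which has basis $I$.

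\subsection{Symmetric Functions}
We follow \cite{Mac95}, but write $\ps_l$ for power sums. The ring $\Lambda$ of symmetric functions is the direct sum of the character groups of the $S_n$. Reduction modulo $p$ is a surjective homomorphism of graded rings
\[
\Lambda\longrightarrow\Lb=\bigoplus_n\G(kS_n\text{-mod}),
\]
where the product is given by induction. It restricts characters to $p$-regular classes. So it kills $\ps_l$ when $p\mid l$, and $\Q\otimes\Lb=\Q[\ps_l: p\nmid l]$. A symmetric function and its image in $\Lb$ are denoted by the same symbol. For $f=\sum_jf_j$ with $f_j$ of degree $j$, put $\ev_n(f)=\sum_jf_jh_{n-j}$.

For a partition $\kappa$, let $\kappa[n]=(n-|\kappa|,\kappa_1,\kappa_2,\ldots)$, and define in $\Lambda$
\[
\tilde s_\kappa=\sum_{i\geq0}(-1)^ie_i^\perp s_\kappa .
\]
Expanding the Jacobi--Trudi determinant along its first row gives $\ev_n(\tilde s_\kappa)=s_{\kappa[n]}$, where the right side means that determinant if $\kappa[n]$ is not a partition. In particular,
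\begin{equation}\label{straighten}
\ev_{2r-1}(\tilde s_{(r)})=0,\qquad \ev_{2r-2}(\tilde s_{(r)})=-s_{(r-1,r-1)}.
\end{equation}

\subsection{Modular Representations}
We abbreviate ``$p$-regular'' to ``regular'' for partitions. The simple $kS_n$-modules $D^\mu$ are indexed by regular partitions of $n$. The Specht module $S^\kappa$ has class $s_\kappa$, its composition factors $D^\mu$ satisfy $\mu\trianglerighteq\kappa$, and $[S^\mu:D^\mu]=1$ \cite{Jam78}. We set $D^\mu=0$ if $\mu$ is not a regular partition.

Let $S(N,n)$ be the Schur algebra, with simple, standard, costandard and indecomposable tilting modules $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$. We use three facts about it.
\begin{enumerate}
\item[(A)] It has a basis $\xi_B$ indexed by $N\times N$ matrices of nonnegative integers with sum $n$, and
\[
\xi_B\xi_C=\sum_\theta\Big(\prod_{i,m}\frac{D_{im}!}{\prod_j\theta_{ijm}!}\Big)\xi_D,\qquad D_{im}=\sum_j\theta_{ijm}.
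\]
Here $\theta$ runs over arrays of nonnegative integers with $\sum_m\theta_{ijm}=B_{ij}$ and $\sum_i\theta_{ijm}=C_{jm}$. Diagonal matrices give the weight idempotents $\xi_\alpha$ \cite[Section 2.3]{Gre80}.
\item[(B)] Let $e$ be an idempotent such that $\Pi=\{\lambda: eL(\lambda)\neq0\}$ is closed upwards in the dominance order. Then $eS(N,n)e$ is quasi-hereditary. Its simple, standard, costandard and indecomposable tilting modules are $eL(\lambda)$, $e\Delta(\lambda)$, $e\nabla(\lambda)$ and $eT(\lambda)$ for $\lambda\in\Pi$ \cite[A3.11, A4.5]{Don98}.
\item[(C)] If $\kappa,\mu\vdash n$ have at most $N$ parts and $\mu$ is regular, then $(T(\mu):\Delta(\kappa))=[S^\kappa:D^\mu]$ \cite{Erd94}.
\end{enumerate}

\section{Wreath Products}
\subsection{Simple Objects}
The category $\W_n(\C)$ is the $S_n$-equivariantisation of $\C^{\boxtimes n}$. A \emph{regular multipartition} $\vec\lambda$ assigns a regular partition to each $U\in I$, with finite total size $|\vec\lambda|$. The simple objects of $\W_n(\C)$ are
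\[
D_{\vec\lambda}=\Ind^{S_n}_{\prod_US_{|\vec\lambda(U)|}}\Big(\boxtimes_U\big(U^{\boxtimes|\vec\lambda(U)|}\otimes D^{\vec\lambda(U)}\big)\Big),\qquad|\vec\lambda|=n .
\]
This is Clifford theory, and holds in any characteristic. A simple equivariant object equals its socle in $\C^{\boxtimes n}$. It is therefore induced from one isotypic component, whose multiplicity space is a simple module for the stabiliser.

The group $\K=\bigoplus_n\G(\W_n(\C))$ is a commutative graded ring under induction, and we write this product by juxtaposition. The classification gives
\[
\K=\bigotimes_{U\in I}\Lb^{(U)},
\]
where $[E]^{(U)}=[U^{\boxtimes n}\otimes E]$ for a $kS_n$-module $E$. The product on $\G(\W_n(\C))$ that comes from the tensor product is written $*$.

\subsection{Tensor Products}
For $p\nmid l$, let $P_l:R\to\Q\otimes\K$ be the linear map with $P_l(U)=\ps_l^{(U)}/l$. Let $B$ be a commutative $\Q$-algebra, and let $a=(a_l)_{p\nmid l}$ be a sequence in $R\otimes B$. We define
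\[
\Omega(a)=\exp\Big(\sum_{p\nmid l}P_l(a_l)\Big)\in\prod_n\big(\G(\W_n(\C))\otimes B\big),
\]
using the induction product. Such sequences are added and multiplied termwise, and $*$ is taken in each degree.

\begin{proposition}\label{mackey}
We have $\Omega(a)*\Omega(b)=\Omega(ab)$.
\end{proposition}
\begin{proof}
For an object $M$ of $\C$, put $h_M(x)=\sum_n[M^{\boxtimes n}]x^n$. A subobject $N\subset M$ gives a filtration of $M^{\boxtimes n}$ with subquotients $\Ind(N^{\boxtimes i}\boxtimes(M/N)^{\boxtimes(n-i)})$. Thus $h_M=h_Nh_{M/N}$, and so
\[
h_M(x)=\exp\Big(\sum_{p\nmid l}x^lP_l([M])\Big).
\]
In degree $n$, the proposition is a polynomial identity in finitely many coordinates of $a$ and $b$. The first $n$ power sums in $n$ variables are algebraically independent. So we may take $a_l=\sum_ix_i^l[M_i]$ and $b_l=\sum_jy_j^l[N_j]$, for indeterminates $x_i,y_j$ and finite lists of simple objects in which repetitions are allowed.

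Then $\Omega(a)=\prod_ih_{M_i}(x_i)$, and its coefficient of $x^\alpha$ is the class of $\Ind_{S_\alpha}^{S_n}(\boxtimes_iM_i^{\boxtimes\alpha_i})$. Mackey's formula gives
\[
\Ind_{S_\alpha}^{S_n}\big(\boxtimes_iM_i^{\boxtimes\alpha_i}\big)\otimes\Ind_{S_\beta}^{S_n}\big(\boxtimes_jN_j^{\boxtimes\beta_j}\big)\cong\bigoplus_A\Ind_{S_A}^{S_n}\big(\boxtimes_{i,j}(M_i\otimes N_j)^{\boxtimes A_{ij}}\big),
\]
where $A$ runs over matrices of nonnegative integers with row sums $\alpha$ and column sums $\beta$. Hence $\Omega(a)*\Omega(b)=\prod_{i,j}h_{M_i\otimes N_j}(x_iy_j)=\Omega(ab)$.
\end{proof}

\section{The Limiting Grothendieck Ring}
\subsection{Definition and Filtration}
Let $H=\sum_nh_n^{(\one)}=\Omega(1)$. This is the sequence of unit objects, so it is the identity for $*$. It is invertible for the induction product, so $f\mapsto fH$ is injective.

\begin{definition}
Put $\G_\infty(\C)=\K H\subset\prod_n\G(\W_n(\C))$ and $\mathcal{F}_r=\K_{\leq r}H$. The projection to $\G(\W_n(\C))$ is denoted $\ev_n$.
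\end{definition}

\noindent
Thus $\G_\infty(\C)$ is spanned by the sequences obtained by inducing a fixed object together with a growing unit object. Since $\Omega(a)H=\Omega(1+a)$, Proposition \ref{mackey} gives
\begin{equation}\label{law}
\big(\Omega(a)H\big)*\big(\Omega(b)H\big)=\Omega(a+b+ab)H .
\end{equation}

\begin{lemma}\label{filtered}
Under $*$, the group $\G_\infty(\C)$ is a filtered ring with associated graded ring $\K$, and each $\ev_n$ is a ring homomorphism.
\end{lemma}
\begin{proof}
Take alphabets $\mathbf{x}^{(U)}$ and $\mathbf{y}^{(U)}$, all but finitely many of them empty. Put $a_l=\sum_U\ps_l(\mathbf{x}^{(U)})U$ and $b_l=\sum_U\ps_l(\mathbf{y}^{(U)})U$. The Cauchy identity gives
\begin{equation}\label{cauchy}
\Omega(a)=\prod_U\sum_\kappa s_\kappa(\mathbf{x}^{(U)})\,s_\kappa^{(U)} .
\end{equation}
The series $\Omega(a+b+ab)$ is given by the same formula with enlarged alphabets. The alphabet for $W$ consists of $\mathbf{x}^{(W)}$, $\mathbf{y}^{(W)}$, and $[U\otimes V:W]$ copies of $\mathbf{x}^{(U)}\mathbf{y}^{(V)}$ for each $U$ and $V$. Now compare coefficients of products of Schur functions of bidegree $(r,s)$ in \eqref{law}. The right side contributes an element of $\mathcal{F}_{r+s}$, and only $\Omega(a+b)=\Omega(a)\Omega(b)$ contributes to its top degree.
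\end{proof}

\subsection{The Ring Structure}
For $p\nmid l$ and $u\in R$, put $T_l(u)=P_l(u)H\in\Q\otimes\G_\infty(\C)$.

Let $\mathbb{W}$ be the ring scheme of Witt vectors with coordinates $w_l$ and ghost components $\sum_{d\mid l}d\,w_d^{l/d}$, for $p\nmid l$ \cite{Haz08}. Then $\mathbb{W}\otimes R$ has coordinates $w_l^{(U)}$. The distribution algebra of its unit group at the identity, $\Dist((\mathbb{W}\otimes R)^\times)$, has a basis $Y_m$ indexed by monomials in these coordinates. The coefficient of $Y_m$ in $Y_{m'}Y_{m''}$ is the coefficient of $m'(w)m''(w')$ in $m(w+w'+ww')$. Replacing $\mathbb{W}$ by the affine line defines $\Dist(R^\times)$.

\begin{theorem}\label{structure}
The ring $\G_\infty(\C)$ has the following descriptions.
\begin{enumerate}
\item We have $[T_l(u),T_m(v)]=\delta_{l,m}T_l(uv-vu)$, and the maps $T_l$ induce an isomorphism
\[
\bigotimes_{p\nmid l}U(\Q\otimes R)\cong\Q\otimes\G_\infty(\C).
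\]
\item Over $\Z$, we have $\G_\infty(\C)\cong\Dist((\mathbb{W}\otimes R)^\times)$.
\item Over $\Z_{(p)}$, we have $\Z_{(p)}\otimes\G_\infty(\C)\cong\Z_{(p)}\otimes\bigotimes_{p\nmid l}\Dist(R^\times)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\epsilon^2=\eta^2=0$. In \eqref{law}, take $a_l=\epsilon u$ and $b_m=\eta v$, with all other terms zero. The coefficient of $\epsilon\eta$ is
\[
T_l(u)*T_m(v)=\big(P_l(u)P_m(v)+\delta_{l,m}P_l(uv)\big)H .
\]
This gives the commutator, and hence a homomorphism from the tensor product of enveloping algebras. Give $T_l(U)$ degree $l$. By Lemma \ref{filtered} and the PBW theorem, the associated graded map identifies the polynomial ring on the $T_l(U)$ with $\Q\otimes\K=\Q[P_l(U)]$. So the homomorphism is bijective.

(2) We have $\Lambda=\Z[w_1,w_2,\ldots]$, where $\ps_l=\sum_{d\mid l}d\,w_d^{l/d}$ for all $l\geq 1$ \cite{Haz08}. Consequently
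\[
\exp\Big(\sum_{l\geq1}\ps_l(\mathbf{x})\,\ps_l/l\Big)=\sum_mm(w(\mathbf{x}))\,y_m,
\]
where $(y_m)$ is the $\Z$-basis of $\Lambda$ dual to the monomials in the $w_d$. Passing to $\Lb$ in the second factor deletes the terms with $p\mid l$ on the left. What remains involves only the $w_d$ with $p\nmid d$. So $y_m$ vanishes in $\Lb$ unless $m$ is a monomial in these variables. The remaining $y_m$ span $\Lb$, and their number in each degree equals the rank of $\Lb$. They are therefore a basis.

Now let $a$ be the sequence of ghost components of the generic point $w$ of $\mathbb{W}\otimes R$, and write $\Omega(a)H=\sum_mm(w)Y_m$. The previous paragraph, applied to each $U$, shows that the $Y_m$ form a $\Z$-basis of $\G_\infty(\C)$. Taking ghost components is a ring homomorphism, so \eqref{law} is exactly the multiplication rule of the distribution algebra.

(3) Every $l$ prime to $p$ is invertible in $\Z_{(p)}$. So over this ring, the ghost components are obtained from the $w_l$ by an invertible graded change of coordinates. In these coordinates, $a+b+ab$ is computed separately for each $l$.
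\end{proof}

\section{Periodicity for Symmetric Groups}
\subsection{Decomposition Numbers}
The periodicity in the next proposition is known for $n>2r$ \cite{Har15}, and comparing truncated Schur algebras is the method of \cite{HK02,Har15}. We use a surjection in place of an isomorphism in order to reach the endpoint $n=2r-1$. If $|\kappa|\leq r$ and $n\geq2r-1$, then $\kappa[n]$ is a partition unless $\kappa=(r)$ and $n=2r-1$.

\begin{proposition}\label{decomp}
Let $r\geq1$, let $q>r$ be a power of $p$, and let $n\geq2r-1$. Suppose that $|\kappa|,|\mu|\leq r$ and that $\mu[n]$ is a regular partition. Then $[S^{\kappa[n+q]}:D^{\mu[n+q]}]$ equals $[S^{\kappa[n]}:D^{\mu[n]}]$ if $\kappa[n]$ is a partition, and is zero otherwise.
\end{proposition}
\begin{proof}
Put $A_n=eS(r+1,n)e$, where $e$ is the sum of the $\xi_\alpha$ with $\alpha_1\geq n-r$. Fact (B) applies with $\Pi_n=\{\lambda:\lambda_1\geq n-r\}$. A basis of $A_n$ consists of the $\xi_B$ whose first row and first column each have sum at least $n-r$. Define a linear surjection $\varphi:A_{n+q}\to A_n$ by $\varphi(\xi_B)=\xi_{B-qE_{11}}$, interpreted as zero if $B_{11}<q$.

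We check that $\varphi$ is multiplicative. Consider a term of the formula in (A) with $D_{11}\geq q$, and put $s=\sum_{j\geq2}\theta_{1j1}$. Then $s\leq r<q$. The coefficient involves $\theta_{111}=D_{11}-s$ only through the factor $\binom{D_{11}}{s}$. By Lucas' theorem,
\[
\binom{D_{11}}{s}\equiv\binom{D_{11}-q}{s}\pmod p,
\]
and the right side is zero unless $\theta_{111}\geq q$. So only arrays with $\theta_{111}\geq q$ contribute to $\varphi(\xi_B\xi_C)$. Subtracting $q$ from $\theta_{111}$ matches their contributions with the terms of $\varphi(\xi_B)\varphi(\xi_C)$.

Write $\alpha^+=\alpha+(q,0,\ldots,0)$. Pullback along $\varphi$ is exact and fully faithful, and it replaces each weight $\alpha$ by $\alpha^+$. Thus $\varphi^*eL(\lambda)=eL(\lambda^+)$ for $\lambda\in\Pi_n$. The module $\varphi^*e\Delta(\lambda)$ has head $eL(\lambda^+)$ and has only lower composition factors otherwise, so it is a quotient of $e\Delta(\lambda^+)$.

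These two modules have the same dimension. Indeed, $n\geq2r-1$ implies $\lambda_2\leq n-r\leq\alpha_1$ for every $\lambda\in\Pi_n$ and every weight $\alpha$ occurring in $e$. Inserting $q$ ones in the first row is then a bijection from semistandard tableaux of shape $\lambda$ and content $\alpha$ to those of shape $\lambda^+$ and content $\alpha^+$. Hence $\varphi^*e\Delta(\lambda)=e\Delta(\lambda^+)$, and dually $\varphi^*e\nabla(\lambda)=e\nabla(\lambda^+)$.

It follows that $\varphi^*eT(\lambda)$ is an indecomposable tilting module with highest weight $\lambda^+$, so it is $eT(\lambda^+)$. Its standard factors are the $e\Delta(\nu^+)$ for $\nu\in\Pi_n$, with multiplicities $(T(\lambda):\Delta(\nu))$. Take $\lambda=\mu[n]$ and apply (C).
\end{proof}

\subsection{Stable Simple Classes}
For $t\in\Z_p$ and $\mu$ regular, we may now define $d_{\kappa\mu}(t)$ as the value of $[S^{\kappa[n]}:D^{\mu[n]}]$ for $n$ large and $p$-adically close to $t$. It vanishes unless $\mu[n]\trianglerighteq\kappa[n]$ for large $n$, which forces $|\mu|\leq|\kappa|$. Also $d_{\mu\mu}(t)=1$.

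\begin{definition}
For regular $\mu$, the elements $x_\mu(t)\in\Lb_{\leq|\mu|}$ are defined by the unitriangular system
\begin{equation}\label{system}
\tilde s_\kappa=\sum_{\mu\ \mathrm{regular}}d_{\kappa\mu}(t)\,x_\mu(t)\qquad(\kappa\text{ regular}).
\end{equation}
\end{definition}

\begin{proposition}\label{symm}
Let $\lambda$ be regular.
\begin{enumerate}
\item The element $x_\lambda(t)$ depends only on $t$ modulo the least power of $p$ exceeding $|\lambda|$.
\item If $n\geq2|\lambda|-1$, then $\ev_n(x_\lambda(n))=[D^{\lambda[n]}]$.
\item The $x_\mu(t)$ with $|\mu|\leq r$ form a $\Z$-basis of $\Lb_{\leq r}$, and \eqref{system} holds for all partitions $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $x_\varnothing=1$, we may suppose in (1) and (2) that $r=|\lambda|\geq1$. Part (1) follows from Proposition \ref{decomp}. That proposition and \eqref{straighten} also give, for $n\geq2r-1$ and every $\kappa$ of size at most $r$,
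\begin{equation}\label{special}
\ev_n(\tilde s_\kappa)=\sum_\mu d_{\kappa\mu}(n)[D^{\mu[n]}].
\end{equation}
So the $\ev_n(x_\mu(n))$ and the $[D^{\mu[n]}]$ solve the same unitriangular system. This proves (2).

For (3), take $n\geq2r+1$ close to $t$. For $|\mu|\leq r$, the partition $\mu[n]$ is regular exactly when $\mu$ is. The $\tilde s_\kappa$ with $|\kappa|\leq r$ span $\Lb_{\leq r}$. By \eqref{special} and (2), $\ev_n$ maps $\Lb_{\leq r}$ onto the span of the $[D^{\mu[n]}]$ with $|\mu|\leq r$. Both groups are free of the same finite rank, so this map is an isomorphism. Both assertions now follow from (2) and \eqref{special}.
\end{proof}

\section{The Basis of Simple Objects}
\noindent
For a regular multipartition $\vec\lambda$, put $m(\vec\lambda)=|\vec\lambda|-|\vec\lambda(\one)|$. Let $\vec\lambda[n]$ be obtained by replacing $\vec\lambda(\one)$ with $\vec\lambda(\one)[n-m(\vec\lambda)]$. We set $D_{\vec\lambda[n]}=0$ if the result is not a regular multipartition. Define
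\[
X_{\vec\lambda}(t)=x_{\vec\lambda(\one)}\big(t-m(\vec\lambda)\big)^{(\one)}\prod_{U\neq\one}[D^{\vec\lambda(U)}]^{(U)}\,H\ \in\ \G_\infty(\C).
\]
The Schur functions in the characteristic zero generating function are replaced by the characters of indecomposable projective modules and by their limits:
\[
Q_\mu=\sum_{\kappa\vdash|\mu|}[S^\kappa:D^\mu]s_\kappa,\qquad Q^t_\mu=\sum_\kappa d_{\kappa\mu}(t)s_\kappa .
\]

\begin{theorem}\label{main}
For each $t\in\Z_p$, the following hold.
\begin{enumerate}
\item The $X_{\vec\lambda}(t)$ with $|\vec\lambda|\leq r$ form a $\Z$-basis of $\mathcal{F}_r$.
\item The element $X_{\vec\lambda}(t)$ depends only on $t$ modulo the least power $q$ of $p$ exceeding $|\vec\lambda(\one)|$.
\item If $n\equiv t\pmod q$ and $n\geq|\vec\lambda|+|\vec\lambda(\one)|-1$, then $\ev_n(X_{\vec\lambda}(t))=[D_{\vec\lambda[n]}]$.
\item With the product over $l$ and the exponentials taken with respect to $*$,
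\begin{multline*}
\sum_{\vec\lambda}Q^{\,t-m(\vec\lambda)}_{\vec\lambda(\one)}(\mathbf{x}^{(\one)})\prod_{U\neq\one}Q_{\vec\lambda(U)}(\mathbf{x}^{(U)})\;X_{\vec\lambda}(t)\\
=\Big(\sum_{i\geq0}(-1)^ie_i(\mathbf{x}^{(\one)})\Big)\prod_{p\nmid l}\exp\Big(T_l\Big(\log\Big(1+\sum_U\ps_l(\mathbf{x}^{(U)})U\Big)\Big)\Big).
\end{multline*}
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1)--(3) follow from Proposition \ref{symm}, applied in the factor $\Lb^{(\one)}$ of $\K$ with $n-m(\vec\lambda)$ in place of $n$.

For (4), put $a_l=\sum_U\ps_l(\mathbf{x}^{(U)})U$ and $b_l=\log(1+a_l)$, and work modulo a fixed large degree in the $\mathbf{x}$ variables. By Proposition \ref{mackey}, $f(s)=\Omega(e^{sb})$ satisfies $f(s)*f(s')=f(s+s')$. We have $f(0)=H$ and $f'(0)=\sum_lT_l(b_l)$. The summands commute, so
\[
\Omega(a)H=f(1)=\prod_l\exp(T_l(b_l)).
\]
Now multiply \eqref{cauchy} by $\sum_i(-1)^ie_i(\mathbf{x}^{(\one)})$. By adjointness, the factor for $U=\one$ becomes $\sum_\kappa s_\kappa(\mathbf{x}^{(\one)})\tilde s_\kappa^{(\one)}$. The factor for $U\neq\one$ is $\sum_\mu Q_\mu(\mathbf{x}^{(U)})[D^\mu]^{(U)}$. In the terms where the latter factors have total degree $m$, expand $\tilde s_\kappa$ by \eqref{system} with parameter $t-m$. After multiplication by $H$, this is the left side of (4).
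\end{proof}

\noindent
We can now justify calling $\G_\infty(\C)$ the limit for every $t$.

\begin{corollary}\label{limit}
Let $r=|\vec\mu|+|\vec\nu|$, and write
\[
X_{\vec\mu}(t)*X_{\vec\nu}(t)=\sum_{|\vec\lambda|\leq r}c_{\vec\mu,\vec\nu}^{\vec\lambda}(t)X_{\vec\lambda}(t).
\]
The coefficients are nonnegative integers which depend only on $t$ modulo the least power of $p$ exceeding $r$. For every $n\geq2r-1$,
\[
[D_{\vec\mu[n]}\otimes D_{\vec\nu[n]}]=\sum_{|\vec\lambda|\leq r}c_{\vec\mu,\vec\nu}^{\vec\lambda}(n)[D_{\vec\lambda[n]}].
\]
In particular, the limit of the rings $\G(\W_n(\C))$ as $n\to\infty$ and $n\to t$ is $\G_\infty(\C)$, independently of $t$.
\end{corollary}
\begin{proof}
Use Lemma \ref{filtered} and Theorem \ref{main}, and apply $\ev_n$. Nonnegativity follows by taking $n$ large.
\end{proof}

\noindent
We do not compute the decomposition numbers that occur in Theorem \ref{main}(4). They cannot be avoided, because the top degree terms of the $X_{\vec\lambda}(t)$ include all irreducible Brauer characters of symmetric groups.

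\section{Optimality of the Bounds}
\noindent
It suffices to consider multipartitions supported at $\one$, that is, the elements $x_\lambda(t)$. We use two theorems of James. First, $[S^{(n-i,i)}:D^{(n-j,j)}]$ is $0$ or $1$. For $i>j$, it is $1$ exactly when $i-j$ has fewer base $p$ digits than $n-2j+1$ and each of its nonzero digits equals the corresponding digit of $n-2j+1$ \cite[Theorem 24.15]{Jam78}. Second, a decomposition number is unchanged when equal first rows are removed from both partitions \cite{Jam81}.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item For $a\geq0$, the least period of $x_{(p^a)}(t)$ is $p^{a+1}$. Hence the least common period of the $x_\lambda(t)$ with $|\lambda|\leq r$ is the least power of $p$ exceeding $r$.
\item Let $r\geq2$ and $n=2r-2$. Then $\ev_n(x_{(r)}(n))\neq0$, so Proposition \ref{symm}(2) fails for this $n$.
\item Let $p$ be odd, $r\geq5$, $r\equiv1\pmod p$, $n=2r-2$ and $\lambda=(r-2,2)$. Then $\lambda[n]=(r-2,r-2,2)$ is a regular partition, but $\ev_n(x_\lambda(n))\neq[D^{\lambda[n]}]$.
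\end{enumerate}
\end{proposition}
\begin{proof}
(1) The $x_{(j)}$ with $j<p^a$ have period dividing $p^a$. If $x_{(p^a)}$ did too, then by \eqref{system} so would $d_{(p^a),\varnothing}(t)$. But this number is $1$ precisely when the coefficient of $p^a$ in the expansion of $t+1$ is $1$.

(2) Apply $\ev_n$ to \eqref{system}. By \eqref{straighten} and Proposition \ref{symm}(2),
\begin{equation}\label{bad}
\ev_n(x_{(r)}(n))=-[S^{(r-1,r-1)}]-\sum_{j<r}d_{(r),(j)}(n)[D^{(n-j,j)}]\neq0 .
\end{equation}

(3) Put $D=D^{(r-1,r-1)}$. The two-row formula gives $d_{(r),(r-1)}(n)=1$, so $[D]$ has coefficient $-2$ in \eqref{bad}. Row removal and the two-row formula give $d_{\lambda,(r)}(n)=1$ and $d_{\lambda,(r-1,1)}(n)=0$. Hence
\[
\tilde s_\lambda=x_\lambda(n)+x_{(r)}(n)+\sum_{|\mu|<r}d_{\lambda\mu}(n)x_\mu(n).
\]
Apply $\ev_n$, and put $c=d_{\lambda,(r-1)}(n)$. The coefficient of $[D]$ in $\ev_n(x_\lambda(n))$ is then $[S^{\lambda[n]}:D]+2-c$. Since $D\not\cong D^{\lambda[n]}$, it suffices to show that $c\leq1$.

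Choose $N$ large and $p$-adically close to $n$, so that $p\mid N$ and $c=[S^{(N-r,r-2,2)}:D^{(N-r+1,r-1)}]$. The restriction of $D^{(N-r+1,r-1)}$ to $S_{N-1}$ has $D'=D^{(N-r,r-1)}$ as a composition factor. This is because the restriction of $S^{(N-r+1,r-1)}$ does, while the other composition factors of that Specht module have first rows too long to contribute. By the branching rule, $c$ is at most the multiplicity of $D'$ in
\[
[S^{(N-r-1,r-2,2)}]+[S^{(N-r,r-3,2)}]+[S^{(N-r,r-2,1)}].
\]
The block of a partition $\nu$ with at most three parts determines the multiset $\{\nu_1+2,\nu_2+1,\nu_3\}$ modulo $p$. For $D'$ this multiset is $\{1,1,0\}$. For the first two terms it is $\{0,0,2\}$ and $\{1,-1,2\}$, so they contribute nothing. By row removal, the third term contributes $[S^{(r-2,1)}:D^{(r-1)}]\leq1$.
\end{proof}

\section{Partitions with Fewer than $p$ Columns}
\noindent
Although the period in Theorem \ref{main} is optimal as a function of size, it can be much smaller for a given partition.

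\begin{theorem}\label{columns}
If $\lambda$ is regular and $\lambda_1<p$, then $x_\lambda(t)$ depends only on $t$ modulo $p$. Consequently, if $\vec\lambda(\one)_1<p$, then parts (2) and (3) of Theorem \ref{main} hold with $q=p$.
\end{theorem}

\noindent
The hypothesis cannot be relaxed to $\lambda_1\leq p$, by Proposition \ref{sharp}(1). We will realise $D^{\lambda[n]}$ as the image of a map whose matrix entries do not depend on $n$, and compare the images for $n$ and $n+p$. The comparison extracts the trivial direct summands for $S_p$. This is a relative of the Brauer construction and of the semisimplification functors in \cite{HKP25}.

\subsection{Stable Maps}
A \emph{species} $F$ will mean a functor from finite sets and bijections to finite-dimensional $k$-vector spaces which vanishes on all large sets. Its \emph{degree} is the largest size of a set on which it is nonzero. For a finite set $\Gamma$, let $F\langle\Gamma\rangle=\bigoplus_{A\subset\Gamma}F(A)$, a module for $\Sym(\Gamma)$.

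\begin{definition}
A \emph{stable map} $g:F\to G$ is a family of linear maps $F(A)\to G(B)$, one for each pair of finite sets, which is natural with respect to bijections of $A\cup B$. It induces equivariant maps $g_\Gamma:F\langle\Gamma\rangle\to G\langle\Gamma\rangle$. A species $G$ is \emph{admissible} if $G(A)^{\Sym(J)}=0$ whenever $J\subset A$ and $|J|=p$.
\end{definition}

\noindent
Fix a set $P$ with $p$ elements, disjoint from $\Gamma$. Let $\Sigma=\Sym(P)$, and let $\aug$ be the augmentation ideal of $k\Sigma$. The projection $\pi:G\langle\Gamma\sqcup P\rangle\to G\langle\Gamma\rangle$ is $\Sigma$-invariant. For a $k\Sigma$-module $M$, put $\Phi(M)=M^\Sigma/(M^\Sigma\cap\aug M)$.

\begin{lemma}\label{key}
Let $G$ be admissible, let $|\Gamma|\geq2\deg G+p$, and let $M$ be a $\Sym(\Gamma\sqcup P)$-submodule of $G\langle\Gamma\sqcup P\rangle$. Then $\pi$ induces an injection $\Phi(M)\to G\langle\Gamma\rangle$.
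\end{lemma}
\begin{proof}
Let $K=M^\Sigma\cap\ker\pi$. We must show that $K\subset\aug M$. Choose $B\subset\Gamma$ with $|B|=p-1$, and first suppose that $v\in K$ is fixed by $\Sym(B)$. For a $p$-element subset $A\subset P\cup B$, put $v_A=\sigma v$, where $\sigma\in\Sym(P\cup B)$ is any permutation with $\sigma(P)=A$. This is well defined, and $\tau v_A=v_{\tau A}$ for $\tau\in\Sym(P\cup B)$. We claim that
\begin{equation}\label{relation}
\sum_Av_A=0 .
\end{equation}

Fix $C\subset\Gamma\sqcup P$, and put $Y=C\cap(P\cup B)$ and $y=|Y|$. A permutation fixing $C$ pointwise does not change components in $G(C)$. So the component of $v_A$ in $G(C)$ depends only on $J=A\cap Y$; call it $w_J$. The component of $\sum_Av_A$ is therefore
\[
\sum_j\binom{2p-1-y}{p-j}W_j,\qquad W_j=\sum_{J\subset Y,\ |J|=j}w_J,
\]
where $j$ runs over the possible sizes of $A\cap Y$. Each $W_j$ is fixed by $\Sym(Y)$. If $y\geq p$, then $W_j=0$ because $G$ is admissible. Suppose that $y<p$. Then $W_0=0$ because $\pi(v)=0$. For $1\leq j\leq y$ we have $p-1-y<p-j<p$, so the binomial coefficient vanishes modulo $p$ by Lucas' theorem. This proves \eqref{relation}.

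If $A\neq P$, then $0<|A\cap P|<p$, so the $\Sigma$-orbit of $A$ has size divisible by $p$. The vectors $v_A$ in one orbit are congruent modulo $\aug M$. Hence \eqref{relation} gives $v=v_P\in\aug M$.

Since $\Sym(B)$ has order prime to $p$, it follows that the $\Sym(\Gamma)$-module $E=K/(K\cap\aug M)$ has no nonzero $\Sym(B)$-invariants. As a $\Sym(\Gamma)$-module, $G\langle\Gamma\sqcup P\rangle$ is a quotient of a sum of permutation modules on ordered tuples of length at most $\deg G$. So every composition factor $D^\nu$ of $E$ has $\nu_1\geq|\Gamma|-\deg G$, and hence $\nu_1-\nu_2\geq p$. Such a module is generated by the image of a polytabloid fixed by $\Sym(B)$. Thus $E$ has no simple submodule, and $E=0$.
\end{proof}

\begin{lemma}\label{compare}
Let $g:F\to G$ be a stable map with $F^*$ and $G$ admissible, and let $M=\im g_{\Gamma\sqcup P}$. For large $\Gamma$, we have $\Phi(M)\cong\im g_\Gamma$ as $\Sym(\Gamma)$-modules.
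\end{lemma}
\begin{proof}
The subspace $F\langle\Gamma\rangle\subset F\langle\Gamma\sqcup P\rangle$ is fixed by $\Sigma$. So $g_{\Gamma\sqcup P}$ induces a map $\iota:F\langle\Gamma\rangle\to\Phi(M)$, and $\pi\iota=g_\Gamma$. By Lemma \ref{key}, it remains to show that $\iota$ is surjective.

The dual $M^*$ is the image of the transpose of $g_{\Gamma\sqcup P}$ in $F^*\langle\Gamma\sqcup P\rangle$. The annihilators of $\aug M$ and $M^\Sigma$ are $(M^*)^\Sigma$ and $\aug M^*$ respectively, so $\Phi(M)^*=\Phi(M^*)$. The transpose of $\iota$ is the map $\pi:\Phi(M^*)\to F^*\langle\Gamma\rangle$, which is injective by Lemma \ref{key}.
\end{proof}

\subsection{Brauer Characters}
Fix a finitely supported permutation $\sigma$ of the positive integers, of order prime to $p$. For a stable map $g$ and large $n$, let $\chi_g(n)$ be the value at $\sigma$ of the Brauer character of $\im g_{\{1,\ldots,n\}}$.

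\begin{proposition}\label{quasi}
If $F^*$ and $G$ are admissible, then on each residue class modulo $p$, the function $\chi_g(n)$ agrees with a polynomial for large $n$.
\end{proposition}
\begin{proof}
We induct on $\deg G$, the case $G=0$ being trivial. Let $\Gamma=\{1,\ldots,n\}$ and $M=\im g_{\Gamma\sqcup P}$. In the Grothendieck group of $\Sym(\Gamma)$-modules,
\[
[M]=[\Phi(M)]+[M/M^\Sigma]+[\aug M]-[\aug M/(\aug M)^\Sigma].
\]
Define species
\[
F'(A)=\bigoplus_{J\subset P}F(A\sqcup J),\qquad G'(A)=\bigoplus_{\varnothing\neq J\subset P}G(A\sqcup J).
\]
Then $(F')^*$ and $G'$ are admissible, and $G'$ is zero or has smaller degree than $G$. We have $F'\langle\Gamma\rangle=F\langle\Gamma\sqcup P\rangle$ and $G'\langle\Gamma\rangle=\ker\pi$. For $\tau\in\Sigma$, the map $(\tau-1)g_{\Gamma\sqcup P}$ is induced by a stable map $F'\to G'$. So there are stable maps $g_1,g_2,g_3$, between sums of copies of $F'$ and of $G'$, which induce
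\[
x\mapsto\big((\rho-1)gx\big)_{\rho\in\Sigma},\qquad
(x_\tau)\mapsto\sum_{\tau\in\Sigma}(\tau-1)gx_\tau,\qquad
(x_\tau)\mapsto\Big((\rho-1)\sum_{\tau\in\Sigma}(\tau-1)gx_\tau\Big)_{\rho\in\Sigma}.
\]
Their images are isomorphic to $M/M^\Sigma$, $\aug M$ and $\aug M/(\aug M)^\Sigma$ respectively. By Lemma \ref{compare}, for large $n$,
\[
\chi_g(n+p)-\chi_g(n)=\chi_{g_1}(n)+\chi_{g_2}(n)-\chi_{g_3}(n).
\]
By induction the right side is eventually polynomial on each residue class. Hence so is $\chi_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{columns}]
If $p=2$, then $|\lambda|\leq1$ and Proposition \ref{symm} applies. So let $p$ be odd. Let $F(A)$ be spanned by the bijective fillings of the diagram $(\lambda_1,\lambda_1,\lambda_2,\ldots)$ by $A$, subject to the relation that exchanging two entries of a column changes the sign. Then $F\cong F^*$. Among any $p$ entries of a filling, two lie in the same column, since $\lambda_1<p$. Their transposition negates that filling. Thus $F$ is admissible.

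For large $n$, a filling $T$ by a subset of $\{1,\ldots,n\}$ determines a polytabloid $e_T\in S^{\lambda[n]}$, by placing the unused numbers at the end of the first row. These polytabloids span $S^{\lambda[n]}$. The inner product $\langle e_T,e_{T'}\rangle$ does not depend on $n$, because a tabloid is determined by its rows below the first. These inner products define a stable map $g:F\to F^*$. The image of $g_{\{1,\ldots,n\}}$ is the quotient of $S^{\lambda[n]}$ by the radical of its bilinear form, which is $D^{\lambda[n]}$.

For $f\in\Lb$, the Brauer character of $\ev_n(f)$ is a polynomial in the numbers $m_l$ of $l$-cycles, for $p\nmid l$. It is obtained from $f$ by the substitution
\[
\prod_l\ps_l^{a_l}\longmapsto\prod_ll^{a_l}\,m_l(m_l-1)\cdots(m_l-a_l+1),
\]
so it determines $f$. Suppose that $t\equiv t'\pmod p$. Fix $\sigma$, and thereby the values $m_l$ for $l>1$. By Proposition \ref{symm}, the polynomials attached to $x_\lambda(t)$ and $x_\lambda(t')$ each give $\chi_g(n)$ for infinitely many $n\equiv t\pmod p$. By Proposition \ref{quasi}, they agree as polynomials in $m_1$. As $\sigma$ was arbitrary, $x_\lambda(t)=x_\lambda(t')$.
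\end{proof}

\begin{remark}\label{open}
One may ask whether $x_\lambda(t)$ is periodic modulo every power $q$ of $p$ exceeding $\lambda_1$. Proposition \ref{symm} proves this when $q>|\lambda|$, and Theorem \ref{columns} proves it when $q=p$. We have not settled the remaining cases. The proof of Lemma \ref{key} uses the exactness of taking $S_{p-1}$-invariants, which fails for $S_{q-1}$ when $q>p$.
\end{remark}

\end{document}
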